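\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
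\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gys}{gys}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\hol}{\mathrm{hol}}

\title[Lie bracket on orbifold Hochschild cohomology]{The Gerstenhaber bracket as a twisted Schouten bracket for smooth Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Gerstenhaber bracket on the Hochschild cohomology of every smooth separated Deligne--Mumford stack of finite type in characteristic $0$. It is a sum over the intersections of pairs of fixed loci. A transverse intersection contributes a projected Schouten bracket. Any other intersection contributes the divergence of a Gysin map weighted by a Pfaffian. For a finite group acting on a smooth affine variety only the first kind of term survives, and we obtain the formula that Negron and Witherspoon proved for linear actions. Examples show that their vanishing and grading results fail for nonaffine quotients, and we give the grading that holds in general.
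\end{abstract}

\maketitle

\section{Introduction}

This paper gives a closed formula for the Gerstenhaber bracket of an arbitrary smooth orbifold in characteristic $0$. For a finite group $G$ acting linearly on a vector space $V$, Negron and Witherspoon \cite{NW} proved that brackets on $\HH^\bu(S(V)\# G)$ are sums of projected Schouten brackets, completing work of Halbout and Tang \cite{HT} and of Shepler and Witherspoon \cite{SW}. Negron and Schedler \cite{NS} later described the cup product of a global quotient up to a filtration. They pointed out that no description of the bracket was available beyond linear actions, even for affine quotients. We settle this problem, without assuming that the action is linear, that the variety is affine, or that the orbifold is a global quotient.

The bracket gives the first obstruction to deforming the category of sheaves on the orbifold. The vector space on which it is defined was computed by Arinkin, C\u ald\u araru and Hablicsek \cite{ACH} for global quotients, and by Fu, Porta, Scherotzke and Sibilla \cite{FPSS} in general. For a variety with no group action, the bracket is the Schouten bracket after a twist by a square root of the Todd class \cite{Ko,CV}. C\u ald\u araru and Huang \cite{CH} proposed an analogue for the cup product of certain abelian quotients.

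Here is a summary in the case of a quotient $[X/G]$. Along the fixed locus $X^g$ the tangent bundle splits as $T^g\oplus N_g$, so there is a projection $p_g$ from polyvector fields onto $\Wedge T^g\wedge\det N_g$. The Hochschild--Kostant--Rosenberg map, twisted by an explicit class $\hat A^{1/2}$, is an isomorphism
\[
\Phi:\Big(\bigoplus_{g\in G}H^\bu(X^g,\Wedge T^g\wedge\det N_g)\Big)^G\longrightarrow \HH^\bu([X/G]).
\]
The bundle $\tilde X\to X$ of nonzero volume forms has a canonical volume form of its own, and hence a divergence operator $\Delta$. Every class $\xi$ on the left has a canonical divergence free lift $\tilde\xi$ to $\tilde X$, and we write $\pr$ for the projection back to $X$. To each component $Y$ of each $X^g\cap X^h$ we attach a wedge product $\barwedge$ that omits the common factor $\det(N_g\cap N_h)$, a Pfaffian class $\Pf$ built from the second infinitesimal neighborhood of $Y$, and the Gysin map of $Y\subset X^{gh}$. These are also defined on $\tilde X$, and they make sense for any stack. We prove:

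\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em Let $\X$ be a smooth separated Deligne--Mumford stack of finite type over a field of characteristic $0$. Under $\Phi$, the Gerstenhaber bracket is
\[
[\xi,\eta]=\sum_Y\{\xi,\eta\}_Y,\qquad
\{\xi,\eta\}_Y=(-1)^{|\xi|+1}\pr\Delta\gys\big(\Pf\cdot(\tilde\xi\barwedge\tilde\eta)\big),
\]
where $Y$ runs over the components of the double inertia stack on which $\det g=\det h=1$. If the fixed loci of $g$ and $h$ are transverse along $Y$, then $\{\xi,\eta\}_Y$ is the projected Schouten bracket $p_{gh}\{\hat\xi,\hat\eta\}$ of adapted local extensions of $\xi$ and $\eta$.}
\medskip

Adapted extensions (Definition \ref{def:adapted}) replace the polyvector fields that are constant in the normal directions in the linear case.

The proof passes to $\tilde X$, where the bracket is generated by a Batalin--Vilkovisky operator. Section \ref{sec:loops} identifies this operator with $\Delta$. We then need the cup product of $\tilde X$ exactly, and not just up to a filtration. It is computed in Sections \ref{sec:weights} and \ref{sec:product} by letting a Frobenius element act on the space of pairs of loops. A lemma on free groups is deferred to the appendix. Section \ref{sec:brackets} descends from $\tilde X$ to $X$.

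Several ideas come from elsewhere. The lift $\tilde\xi$ of an ordinary polyvector field is due to Khudaverdian and Voronov \cite{KV}; see also \cite{Bi}. The Todd class is treated as a ratio of volume forms on the loop space in \cite{Ma,KP}. Grading fundamental groups by Frobenius weights goes back to Deligne \cite{De}, and Hain \cite{Ha} applied weights to the Kashiwara--Vergne problem. The appendix adapts the Jacobian argument of Alekseev, Enriquez and Torossian \cite{AET} to monodromy of finite order.

The consequences are in Sections \ref{sec:brackets} and \ref{sec:examples}. Corollary \ref{cor:affine} extends the main theorem of \cite{NW} to all smooth affine varieties. Corollary \ref{cor:grading} extends their codimension grading, with a correction by the degree in sheaf cohomology. Section \ref{sec:examples} shows that both the Gysin map and the Pfaffian produce nonzero brackets between classes of degree $2$ supported off the identity. For linear actions all such brackets vanish.

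Throughout, $k$ is a field of characteristic $0$; we prove nothing in positive characteristic. The stack $\X$ is as in the theorem, of pure dimension $n$, with tangent bundle $T$. Vectors have degree $1$ and covectors have degree $-1$. Forms act on polyvectors on the left by contraction, written $\phi\cdot\xi$. The top exterior power $\det$ of a bundle keeps its degree, and the Koszul sign rule is in force. Functors are derived. We omit from the notation pullbacks of bundles and direct images along affine maps.

\section{A loop space approach to the Lie bracket}\label{sec:loops}

\subsection{Twisted polyvector fields}
\'Etale locally on its coarse space, $\X$ is a quotient $[X/G]$ with $X$ affine and $G$ finite. We call this a chart. Near a fixed point of a subgroup there is an equivariant \'etale map from $X$ to the tangent space, so local statements may be checked in \emph{linear charts}. In a chart, the inertia stack $I\X$ and the double inertia stack $I^2\X$ are the quotients by $G$ of $\coprod_g X^g$ and $\coprod_{g,h}X^g\cap X^h$. We write $g$, respectively $g$ and $h$, for their tautological automorphisms.

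On $I\X$ we have $T=T^g\oplus N_g$ with $N_g=(1-g)T$. Put
\[
\Omega=\Wedge (T^g)^*,\qquad \cH=\Wedge T^g\wedge\det N_g\subset\Wedge T,\qquad \HT^\bu(\X)=H^\bu(I\X,\cH).
\]
Contraction gives $\Omega\ot\det T\cong\cH$. In these terms the projection $p_g:\Wedge T\to\cH$ is the pullback of forms from $X$ to $X^g$.

Let $z$ be a section of a bundle $N$, with derived zero locus $S$. The complex $(\Wedge N,z\wedge)$ is freely generated by $\det N$ over the Koszul algebra $\cO_S=(\Wedge N^*,\iota_z)$. Projection onto $\Wedge^0N$ is therefore a map
\begin{equation}\label{eq:koszul}
\cO_S\ot\det N\longrightarrow\cO .
\end{equation}
If $z$ is transverse to zero and $dz$ is used to identify the normal bundle with $N$, this is the Gysin map $\gys$ of Grothendieck duality. Gysin maps exist for all finite unramified maps of smooth stacks. They are transitive and commute with flat base change. Define
\[
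\int:\ \cH\longrightarrow\det N_g\xrightarrow{(g-1)^{-1}}\det N_g\xrightarrow{\ \gys\ }\cO_\X ,
\]
where the first map takes the component of lowest degree. By duality, $\xi\mapsto(\phi\mapsto\int\phi\cdot\xi)$ identifies $\HT^\bu(\X)$ with $\Ext^\bu_\X(\Omega,\cO_\X)$.

\subsection{Loops and traces}
Let $F$ be the free group on $a,b$, and put $c=ab$. Consider the derived mapping stacks
\[
L=\Map(B\ZZ,\X),\qquad Z=\Map(BF,\X)=L\times_\X L .
\]
The elements $a,b,c$ give maps $\pi_a,\pi_b,\pi_c:Z\to L$, and $L$ is a group over $\X$ with multiplication $\pi_c$. The pullback to $L$ of any complex on $\X$ has a holonomy automorphism $\hol$. Fix a common multiple $e$ of the orders of the stabilizers of $\X$. We use two known facts.

\begin{itemize}
\item[(L1)] Bimodules over the dg category of perfect complexes on $\X$ are complexes on $\X\times\X$ \cite{BFN}. Hence $\HH^\bu(\X)=\Ext_\X^\bu(\cO_L,\cO_\X)$ and $\HH_\bu(\X)=H^{-\bu}(L,\cO_L)$.
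\item[(L2)] The map $\ZZ\to\mathbb G_a\times\ZZ/e$ identifies $L$ with $\Map(B(\mathbb G_a\times\ZZ/e),\X)$. This gives an equivalence of $\cO_\X$-algebras $\cO_L\simeq\Omega$, natural in $\X$, which takes Connes' operator to the de Rham differential \cite{FPSS}; see also \cite{BN,ACH}.
\end{itemize}

In (L1), a distribution $\cO_L\to\cO_\X$ acts on a complex $\mathcal F$ through $\mathcal F\to\mathcal F\ot\cO_L\xrightarrow{\hol}\mathcal F\ot\cO_L\to\mathcal F$. Holonomy is multiplicative. So the cup product is convolution along $\pi_c$, and the cap product is the translation action of distributions on functions.

In a linear chart, $L$ and $Z$ are the derived zero loci of $(g-1)x$ and of
\[
\delta(x)=\big((g-1)x,(h-1)x\big).
\]
We normalize (L2) so that the Koszul generators go to the $dx_i$. Reversing loops changes (L1) by a sign on vector fields, and we take the orientation for which a vector field corresponds to the derivation it defines. The sign of Connes' operator will not matter.

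The normal bundles $N_L=T$ and $N_Z=T\oplus T$ of $L$ and $Z$ over $\X$ are the bundles of $1$-cocycles of $\ZZ$ and $F$ with values in $T$.

\begin{lemma}\label{lem:trace}
For $S=L,Z$ there is a map $\Tr_S:\cO_S\ot\det N_S\to\cO_\X$ that identifies $\cO_S\ot\det N_S$ with the $\cO_\X$-dual of $\cO_S$. It equals \eqref{eq:koszul} in linear charts and is invariant under automorphisms of $S$ over $\X$. Moreover $\Tr_Z=\Tr_L\ot\Tr_L$.
\end{lemma}

\begin{proof}
This is the classical Bezoutian construction. Let $\nu=\rk N_S$. On the components of $S\times_\X S$ that meet the diagonal, filter the structure sheaf by the derived powers of the ideal of the diagonal. In a linear chart this ideal is generated by the $\nu$ differences $\kappa_i-\kappa_i'$ of the two sets of Koszul generators. So its $(\nu+1)$st power vanishes, and its $\nu$th power is a bimodule map
\[
\mathfrak b_S:\det N_S^*\longrightarrow\cO_S\ot_{\cO_\X}\cO_S,
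\]
given locally by $\prod_i(\kappa_i-\kappa_i')$. Applying a functional to the first factor defines a map from the dual of $\cO_S$ to $\cO_S\ot\det N_S$. Up to a sign depending on $\nu$, which we absorb, $\prod_i(\kappa_i-\kappa_i')$ is the reproducing kernel of \eqref{eq:koszul}. Hence this map is invertible. Let $\Tr_S$ be its inverse followed by evaluation at $1$. The remaining claims hold because the filtration is natural and compatible with products.
\end{proof}

Let $\Lambda_1=\varprojlim_i k[t]/(t^e-1)^i$. Over $\bar k$ an element of $\Lambda_1$ is a power series in $x$ for each $e$th root of unity $\zeta$, where $t=\zeta\exp x$. We write $x=\log t$. Define $\tau\in\Lambda_1$ by
\[
\tau(\exp x)=\frac{x/2}{\sinh(x/2)},\qquad \tau(\zeta\exp x)=\frac{(\zeta-1)\exp(x/2)}{\zeta\exp x-1}\quad(\zeta\ne1).
\]
Then $\tau(t^{-1})=\tau(t)$. Put
\[
\hat A=\det\tau(\hol_T)\in\bigoplus_iH^i(I\X,\Omega^i_{I\X}).
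\]
The holonomy is $g$ times the exponential of the Atiyah class; this fixes our sign for Chern roots. So $\hat A$ is the product of the $\tau(\zeta\exp x)$ over the eigenvalues $\zeta$ of $g$ on $T$ and the Chern roots $x$ of the eigenbundles. In particular $\hat A$ is closed and has constant term $1$. We define the isomorphism
\begin{equation}\label{eq:Phi}
\Phi:\HT^\bu(\X)\to\HH^\bu(\X),\qquad \Phi(\xi):\ \phi\mapsto\int\phi\,\hat A^{1/2}\cdot\xi .
\end{equation}
Lemma \ref{lem:trace} gives a second isomorphism $\Psi$, with $\Psi(\xi):\phi\mapsto\Tr_L(\phi\cdot\xi)$.

\subsection{Volume forms}
Suppose that $\X$ has a volume form $\mathrm{vol}$, with dual section $s$ of $\det T$. The \emph{divergence} is the operator $\Delta(\alpha\cdot s)=d\alpha\cdot s$ on $\cH$. For any product $*$ put
\[
\partial_\Delta(*)(\xi,\eta)=(-1)^{|\xi|+1}\big(\Delta(\xi*\eta)-\Delta\xi*\eta-(-1)^{|\xi|}\xi*\Delta\eta\big).
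\]
For ordinary polyvector fields, Koszul's formula \cite{Kos} says that $\partial_\Delta(\wedge)$ is the Schouten bracket $\{\ ,\ \}$.

\begin{lemma}\label{lem:BV}
Transport the cup product $\smile$ and the Gerstenhaber bracket to $\HT^\bu(\X)$ by $\Psi$. Then the bracket is $\partial_\Delta(\smile)$.
\end{lemma}

\begin{proof}
We use the following consequence of the Cartan identities of \cite{TT}, proved in \cite{Gi,La}. If a Hochschild homology class is killed by Connes' operator and cap product with it is bijective, then Connes' operator, transported to cohomology by this bijection, generates the bracket. The class $\mathrm{vol}\in\HH_n(\X)$, placed on the component $g=1$, is closed. We compute cap product with it.

The class $\mathrm{vol}$ generates the last nonzero power of the ideal of the identity section of $L$. The map $L\times_\X L\to L$, $(l,l')\mapsto l^{-1}l'$, pulls this section back to the diagonal. So it pulls $\mathrm{vol}$ back to $\mathfrak b_L(\mathrm{vol})$, up to a sign depending on $n$. Here the identification of conormal bundles may involve the holonomy, but this has determinant $1$. Now a distribution acts on $\mathrm{vol}$ by being applied to the first variable of this pullback, up to inversion in $L$. By the construction of $\Tr_L$, the cap product of $\Psi(\alpha\cdot s)$ with $\mathrm{vol}$ is therefore $\alpha$, up to that sign and inversion.

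Inversion acts on $\Omega$ by $g\mapsto g^{-1}$ and by $-1$ on $1$-forms, so it anticommutes with $d$. By (L2), the bracket is $\pm\partial_\Delta(\smile)$, with a sign that depends only on $n$. On $\mathbb A^n$ both $[\xi,f]$ and $\partial_\Delta(\wedge)(\xi,f)$ equal $\xi(f)$ for a vector field $\xi$ and a function $f$. So the sign is $+$.
\end{proof}

\section{Free groups and weights}\label{sec:weights}

In this section $k=\overline{\mathbb Q}_\ell$. We grade $\cO_Z$ and compare $\Tr_Z$ with a homogeneous trace.

\subsection{An automorphism of the completed free group}
Let $\Pi\subset F$ be the intersection of the kernels of all homomorphisms to groups of order dividing $e$, and let $\Gamma=F/\Pi$. Then $I^2\X=\Map(B\Gamma,\X)$. Let $\cG$ be the completion of $F$ relative to $\Gamma$. It is an extension of $\Gamma$ by the prounipotent completion $\cU=\exp\fu$ of the free group $\Pi$. The dual of $\cO(\cG)$ is $\Lambda=\varprojlim kF/\mathfrak J^i$, where $\mathfrak J=\ker(kF\to k\Gamma)$. We fix a lifting of $k\Gamma$ to $\Lambda$, and also write $\mathfrak J$ for the completed ideal.

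Let $\Sigma\to\mathbb P^1$ be the $\Gamma$-cover branched over three points, with monodromy $a,b,c^{-1}$. Then $\fu^{ab}$ is the first homology of the punctured curve. The group $H_1(\Sigma,k)$ is its quotient by the $\Gamma$-translates of $\log a$, $\log b$ and $\log c$.

\begin{lemma}\label{lem:galois}
There are an integer $q>1$ with $q\equiv1\pmod e$, automorphisms $\sigma_\pm$ of $\cG$ inducing the identity on $\Gamma$, and elements $\chi_\pm\in\Lambda_1$ vanishing at the roots of unity, such that $\chi_++\chi_-=\log\tau$ and each pair $(\sigma,\chi)=(\sigma_\pm,\chi_\pm)$ has the following properties.
\begin{enumerate}
\item[(a)] $\sigma(c)=c^q$, and $\sigma(a)$, $\sigma(b)$ are conjugate under $\cU$ to $a^q$, $b^q$.
\item[(b)] The eigenvalues of $\sigma$ on $H_1(\Sigma,k)$ are algebraic, with all complex absolute values $q^{1/2}$.
\item[(c)] Let $D=\partial\sigma(a)/\partial a\in\Lambda^\times$ be the Fox derivative for the basis $a,c$. Write $D=D_0\exp\vartheta$ with $D_0\in k\Gamma$ and $\vartheta\in\mathfrak J$, and put $\gamma(t)=\chi(t)-\chi(t^q)$. Then
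\[
\vartheta\equiv\gamma(a)+\gamma(b)-\gamma(c)\quad\text{modulo}\quad\overline{[\Lambda,\Lambda]}+k\log a+k\log b .
\]
\end{enumerate}
\end{lemma}

The proof is in the appendix. Fix one of the two pairs. By (a) and (b), the eigenvalues of $\sigma$ on $\fu^{ab}$ have absolute value $q^{1/2}$ or $q$. So there is a grading $\fu=\prod_{i\ge1}\fu_i$ by \emph{weight}, where $\sigma$ has eigenvalues of absolute value $q^{i/2}$ on $\fu_i$, and $\fu_1\cong H_1(\Sigma,k)$.

Since $1$ is not an eigenvalue, the map $u\mapsto u^{-1}\sigma(u)$ is a bijection of $\cU$. It follows that the fixed group of $\sigma$ maps isomorphically onto $\Gamma$, which gives a splitting $\cG=\cU\rtimes\Gamma$. It also follows that $a$ and $b$ have $\cU$-conjugates that $\sigma$ raises to the $q$th power. Taking Jordan decompositions, we get
\begin{equation}\label{eq:abc}
a=\exp(-y)\exp(x_a)\,g\exp(y),\quad b=\exp(-y')\exp(x_b)\,h\exp(y'),\quad c=\exp(x_c)\,gh .
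\end{equation}
Here $g,h\in\Gamma$ are the images of $a,b$, we have $y,y'\in\fu$, and $x_a,x_b,x_c\in\fu_2$ are fixed by $g,h,gh$ respectively.

\subsection{A graded model for pairs of loops}
In a chart, $Z$ is a union of homotopy fixed loci of $F$ on $X$. A point of such a locus with values in a connective dg algebra $R$ is a derived $\Gamma$-equivariant map $\cO(X)\to C^\bu(\Pi,k)\ot R$. Since $\Pi$ is free, $C^\bu(\cU,k)\to C^\bu(\Pi,k)$ is a quasi-isomorphism. Hence $Z=\Map(B\cG,\X)$, and $\sigma$ acts on $Z$ over $\X$.

Model $C^\bu(\cU,k)$ by the left invariant forms on $\cU$. Then $\cO_Z$ is represented by the sheaf of dg algebras $\cR$ on $I^2\X$ that carries the universal $\Gamma$-equivariant map of dg algebras
\[
f\longmapsto f|_{X^\Gamma}+w_1(f)+w_2(f)+\cdots,\qquad w_i(f)\in\Hom(\Wedge^i\fu,\cR^{-i}).
\]
(Exterior powers are taken of $\bigoplus\fu_i$.) Indeed, in a linear chart $\cR=\cO_{X^\Gamma}\ot\Sym((T^*\ot\Wedge^{>0}\fu)_\Gamma)$ is the algebra of the derived mapping space, and both constructions are compatible with \'etale maps.

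We write forms on $\cU$ to the left. A path $x(t)+dt\,\kappa$ then satisfies $d\kappa=\dot x$, in agreement with our normalization of (L2). Each $w_1(-)(x)$ is a derivation, and
\begin{equation}\label{eq:w}
\begin{aligned}
d\,w_2(f)(x,x')&=w_1(f)([x,x']),\\
w_2(ff')(x,x')&=\big(fw_2(f')+f'w_2(f)\big)(x,x')-w_1(f)(x)\,w_1(f')(x')+w_1(f)(x')\,w_1(f')(x).
\end{aligned}
\end{equation}

The algebra $\cR=\bigoplus\cR_i$ is graded by weight, and its cohomology is $\Wedge H^1(F,T)^*$, where
\[
H^1(F,T)=(T\oplus T)/\delta(T)=\Hom_\Gamma(\fu^{ab},T).
\]
By \eqref{eq:abc}, the map $\pi_c^*:\Omega\to\cR$ of algebras over $\cO_\X$ is given by $df\mapsto w_1(f)(x_c)$. Conjugate homomorphisms into $\cG$ induce homotopic maps $Z\to L$. So on global sections $\pi_a^*$ and $\pi_b^*$ are given by $df\mapsto w_1(f)(x_a)$ and $df\mapsto w_1(f)(x_b)$. We use these representatives from now on.

On a component $Y$ of $I^2\X$ we have $T=T_Y\oplus N_Y$ with $N_Y=N_g+N_h$. The summand of $\cR$ of highest weight that is not acyclic is $\det H^1(F,T)^*$. Projection onto it, followed by contraction, defines
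\[
\int_Z:\ \cR\ot\det(T\oplus T)\longrightarrow\det\delta(N_Y)\xrightarrow{\ \delta^{-1}}\det N_Y\xrightarrow{\ \gys\ }\cO_\X ,
\]
summed over all $Y$.

\begin{proposition}\label{prop:traces}
Suppose that $\X$ has a volume form. Put $u_\pm=\exp\tr\chi_\pm(\hol_T)$, so that $u_+u_-=\hat A$. Using the grading defined by $\sigma_\pm$, we have
\[
\Tr_L(-)=\int\hat A\cdot(-),\qquad \Tr_Z(-)=\int_ZU\cdot(-),\qquad\text{where }\ U=\pi_a^*u_\pm\,\pi_b^*u_\pm\,\pi_c^*u_\mp .
\]
\end{proposition}

\begin{proof}
Trivialize $\det T$ by the volume form. The group $\cG$ acts on the bundle $T$ over $Z$. Since $T$ is perfect, this gives a homomorphism $\rho$ from some $\Lambda/\mathfrak J^i$ to the endomorphisms of $T$ in the derived category of $Z$. We have $\sigma^*\rho(w)=\rho(\sigma w)$ and $\det\rho(a)=\det\rho(b)=1$.

On the bundle of cocycles $N_Z$, the automorphism $\sigma$ acts by its Fox matrix. This matrix is triangular in the basis $a,c$, so its determinant is
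\[
J=\det\rho(D)\cdot\det\rho(1+c+\dots+c^{q-1}).
\]
The function $\det\rho(D_0)$ is locally constant, as one sees by decomposing $T$ under $k\Gamma$. By Newton's identities, $\det\exp=\exp\tr$ for nilpotent endomorphisms. Also $1+t+\dots+t^{q-1}$ is a locally constant multiple of $\exp(\frac{q-1}2\log t)\,\tau(t)/\tau(t^q)$. Parts (a) and (c) of Lemma \ref{lem:galois} now give $J=\lambda U/\sigma^*U$, with $\lambda$ locally constant.

By Lemma \ref{lem:trace}, $\Tr_Z(J^{-1}\sigma^*(-))=\Tr_Z(-)$. Hence on each component $Y$ the morphism $\Tr_Z(U^{-1}\cdot-)$ is an eigenvector of $\sigma$ in the finite direct sum
\[
\bigoplus_i\Hom_\X(\cR_i|_Y,\cO_\X[2n]).
\]
On the $i$th summand $\sigma$ satisfies a polynomial whose roots have absolute value $q^{i/2}$. So the eigenvector lies in a single summand.

It remains to compute its component of top weight. The factor $U$ does not affect this component, because $U-1$ has positive weight. The component is an element of $\Hom_\X(\det N_Y,\cO_\X)=H^0(Y,\cO_Y)$, so it can be found in a linear chart. There the summand of top weight is the lowest cohomology sheaf. It is represented by the subcomplex $(\Wedge\delta(N_Y),\delta(x)\wedge)$ of $(\Wedge(T\oplus T),\delta(x)\wedge)$, on which \eqref{eq:koszul} is $\gys\circ\,\delta^{-1}$. This map is nonzero, so $\Tr_Z(U^{-1}\cdot-)=\int_Z$.

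The same argument applies to $L$ and the automorphism $t\mapsto t^q$ of $\mathbb G_a\times\ZZ/e$. This automorphism multiplies $i$-forms by $q^i$, and its Jacobian is a locally constant multiple of $\hat A/\sigma^*\hat A$.
\end{proof}

\section{A product formula on the double inertia stack}\label{sec:product}

\subsection{Excess wedge products and Pfaffians}
Fix a component $Y$ of $I^2\X$. Put
\[
K=N_g\cap N_h,\qquad M=T^{gh}\cap N_Y .
\]
Thus $M$ is the normal bundle of $Y$ in $X^{gh}$, and $K=0$ exactly when $X^g$ and $X^h$ are transverse along $Y$. For $x\in M$ we have $(1-h)x=(1-g^{-1})x$, so $1-h$ embeds $M$ in $K$. Let
\[
E=K/(1-h)M .
\]

Let $\xi$ and $\eta$ be sections on $Y$ of $\Wedge T^g\wedge\det N_g$ and $\Wedge T^h\wedge\det N_h$. Locally write $\xi=\omega_E\wedge(1-h)\omega_M\wedge\xi'$, where $\omega_M$ generates $\det M$ and $\omega_E$ lifts a generator of $\det E$. Set
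\[
\xi\barwedge\eta=\omega_E\ot\omega_M\ot(\xi'\wedge\eta).
\]
This is independent of the choices because $\det K$ divides $\eta$. The last factor is divisible by $\det N_Y$, so it lies in $\Wedge T^{gh}\wedge\det N_{gh}$.

Let $\mathcal Q$ be the bundle of symmetric bilinear forms on $N_Y$ that are invariant under $g$ and $h$. In a chart, let $\mathcal I$ be the ideal of $Y$ and let $\mathcal B=(\cO_X/\mathcal I^3)^{g,h}$. Taking Hessians identifies the kernel of $\mathcal B\to\cO_Y$ with $\mathcal Q$. With $\mathcal P=\Omega^1_{\mathcal B}\ot_{\mathcal B}\cO_Y$ (underived), we get an exact sequence on $Y$,
\[
0\to\mathcal Q\to\mathcal P\to\Omega^1_Y\to0 .
\]
Define $S:K\to N_Y$ by
\[
S=g(g-1)^{-1}+(h-1)^{-1}=\tfrac12\Big(\frac{g+1}{g-1}+\frac{h+1}{h-1}\Big),
\]
with inverses taken on $N_g$ and $N_h$. For $\mathsf b\in\mathcal Q$, the second expression shows that $\mathsf b(Sv,v')$ is alternating. The first shows that $S(1-h)M\subset T^g+T^h$, which is orthogonal to $K$. So the form descends to $E$. (It is a version of Goldman's form \cite{Go}.) For a basis $v_i$ of $E$ with dual basis $v^i$, define
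\[
\theta:\ \Omega^1_Y[1]\longrightarrow[\mathcal P\to\Omega^1_Y]\xleftarrow{\ \sim\ }\mathcal Q[2]\longrightarrow\Wedge^2E^*,\qquad \mathsf b\mapsto\tfrac12\sum_{i,i'}\mathsf b(Sv_i,v_{i'})\,v^iv^{i'} .
\]
The middle complex is in degrees $-2$ and $-1$. We view $\theta$ as the class in $H^1(Y,T_Y\ot\Wedge^2E^*)$, of total degree $0$, with $\phi\cdot\theta=\theta(\phi)$ for $1$-forms $\phi$.

\begin{definition}
If $\rk E=2r$, let $\Pf=\theta^r/r!\in H^r(Y,\Wedge^rT_Y\ot\det E^*)$. If $\rk E$ is odd, let $\Pf=0$. For $\xi,\eta\in\HT^\bu(\X)$ put
\[
\xi\star_Y\eta=\gys\big(\Pf\cdot(\xi\barwedge\eta)\big),\qquad \xi\star\eta=\sum_Y\xi\star_Y\eta .
\]
Here $\Pf$ contracts with $\det E$ and multiplies the polyvector factor. The factor $\det M$ is used by the Gysin map of $Y\to I\X$, $(g,h)\mapsto gh$.
\end{definition}

\subsection{Comparison with the cup product}
We return to the setting of Section \ref{sec:weights}. A cocycle $(z,z')\in T\oplus T$ has the value $\mu(z,z')=z+gz'$ at $c$. Put $j(v)=(gv,-v)$. Then
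\begin{equation}\label{eq:j}
\mu j=0,\qquad \mu\delta=gh-1,\qquad j\big((1-h)x\big)=\delta(x)\quad(x\in M).
\end{equation}
A class in $H^1(F,T)$ that restricts to zero on $\langle a\rangle$, $\langle b\rangle$ and $\langle c\rangle$ has a representative in $j(K)$, unique up to $\delta(M)$. These classes form $\Hom_\Gamma(\fu_1,T)$. Thus $E=\Hom_\Gamma(\fu_1,T)$ and $\cR_1=E^*$.

\begin{lemma}\label{lem:relation}
As morphisms $\Omega^1_Y[1]\to\cR$ in the derived category of $Y$, we have $\pi_c^*=\pi_a^*+\pi_b^*+\theta$.
\end{lemma}

\begin{proof}
Let $y_i,y_i'$ be the components of weight $i$ of $y,y'$. Expand $c=ab$ using \eqref{eq:abc}. In weight $1$ we get $(g-1)y_1+g(h-1)y_1'=0$. In weight $2$ we then get
\[
x_c=x_a+gx_b+(g-1)y_2+g(h-1)y_2'-\tfrac12[y_1,gy_1]-\tfrac12g[y_1',hy_1'] .
\]
For a $\Gamma$-invariant function $f$ put
\[
W(f)=-\tfrac12\big(w_2(f)(y_1,gy_1)+w_2(f)(y_1',hy_1')\big).
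\]
The map $w_1(f)$ is $\Gamma$-invariant. So \eqref{eq:w} shows that $W$ is a derivation and that
\[
dW(f)=(\pi_c^*-\pi_a^*-\pi_b^*)(df).
\]
As $W$ vanishes on $\mathcal I^3$, it defines a map of complexes $[\mathcal P\to\Omega^1_Y]\to\cR$ that equals $\pi_c^*-\pi_a^*-\pi_b^*$ on $\Omega^1_Y$. We must compute this map on $\mathcal Q$.

Let $P=w_1(-)(y_1)$ and $P'=w_1(-)(y_1')$, which are vectors with coefficients in the odd bundle $\cR_1=E^*$. The universal cocycle of weight $1$ is $((g-1)P,(h-1)P')$. It equals $j(v)$, where $v$ lifts the tautological vector of $E$. If $f\in\mathcal I^2$ has Hessian $\mathsf b$, then \eqref{eq:w} gives
\[
W(f)=\tfrac12\big(\mathsf b(P,gP)+\mathsf b(P',hP')\big).
\]
Since the coefficients are odd, $\mathsf b(P,P)=\mathsf b(P',P')=\mathsf b(v,v)=0$. Hence
\[
\mathsf b(P,gP)=\mathsf b(P,gv)=\mathsf b((g-1)^{-1}v,v),\qquad \mathsf b(P',hP')=-\mathsf b(P',v)=\mathsf b((h-1)^{-1}v,v).
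\]
So $W(f)=\frac12\mathsf b(Sv,v)$, as in the definition of $\theta$.
\end{proof}

\begin{proposition}\label{prop:CY}
Let $k$ be any field of characteristic $0$, and suppose that $\X$ has a volume form. Under $\Phi$, the cup product is $\star$ and the Gerstenhaber bracket is $\partial_\Delta(\star)$.
\end{proposition}

\begin{proof}
The statement commutes with extension of scalars, and $\X$ is defined over a finitely generated field. So we may assume that $k=\overline{\mathbb Q}_\ell$. We first show that, for either grading,
\begin{equation}\label{eq:key}
\int_Z\pi_c^*\phi\cdot(\pi_a^*\xi\ \pi_b^*\eta)=\int\phi\cdot(\xi\star\eta),
\end{equation}
where both sides are viewed as morphisms $\Omega\to\cO_\X$ in the variable $\phi$. We work on one component $Y$.

The restriction map $H^1(F,T)\to T^g\oplus T^h$ to $\langle a\rangle$ and $\langle b\rangle$ is onto, with kernel $(N_g\oplus N_h)/\delta(N_Y)$. Since $\mu(N_g\oplus N_h)=N_Y$, restriction to $\langle c\rangle$ maps this kernel onto $M$, with kernel $E$. Therefore $\pi_a^*$, $\pi_b^*$, $\pi_c^*|_{M^*}$ and the inclusion of $\cR_1$ define a quasi-isomorphism of algebras $\Wedge H^1(F,T)^*\to\cR$.

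Let $\Wedge H^1(F,T)^*$ act on $\Wedge(T\oplus T)$ by contraction. Then $\pi_a^*\xi\,\pi_b^*\eta$ becomes $\xi\ot\eta$. By Lemma \ref{lem:relation}, $\pi_c^*$ becomes the algebra map that sends a $1$-form $\phi$ to $\mu^*\phi+\theta(\phi)$, with $\theta$ extended by zero on $M^*$.

Consider first the operator $\mu^*\phi$, for local sections. Write $\xi=\omega\wedge\xi'$ with $\omega=\omega_E\wedge(1-h)\omega_M$. Since $\det g=1$, the element $g$ fixes both $\xi$ and $\xi'\wedge\eta$. As $\det K$ divides $\eta$, we get
\[
\xi\ot\eta=j(\omega)\wedge\psi,\qquad \psi=g\xi'\ot\eta,\qquad\mu(\psi)=\xi'\wedge\eta .
\]
The polyvector $\xi\ot\eta$ is divisible by the determinant of $j(K)\oplus\delta(N_{gh})$, and the covectors $\mu^*\phi$ vanish on this subbundle. So the component of $j(\omega)\wedge(\mu^*\phi\cdot\psi)$ of degree $\rk K+\rk N_{gh}$ has the form $j(\omega)\wedge\delta(\nu)$ with $\nu\in\det N_{gh}$. By \eqref{eq:j}, the element $(gh-1)\nu$ is the lowest component of $\phi\cdot(\xi'\wedge\eta)$, and
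\[
j(\omega)\wedge\delta(\nu)=j(\omega_E)\wedge\delta(\omega_M\wedge\nu).
\]

Now include $\theta$. For a $1$-form $\phi$ we have $\phi\cdot(\exp\theta\wedge-)=\exp\theta\wedge((\phi+\theta(\phi))\cdot-)$. So, on lowest components, replacing $\mu^*$ by $\pi_c^*$ amounts to multiplying $\xi'\wedge\eta$ by $\exp\theta$. Only the term $\Pf$ of top degree in $E^*$ survives $\int_Z$, and it contracts with $j(\omega_E)$. What remains is the Gysin map of $Y\to\X$ applied to $\omega_M\wedge\nu$. By transitivity, this is the Gysin map of $Y\to I\X$ on $\omega_M$, followed by $\int$ on $(gh-1)\nu$. The projection formula gives \eqref{eq:key}.

Put $\Phi_\pm(\xi)=\Psi(u_\pm^{-1}\xi)$. By Proposition \ref{prop:traces}, this distribution is $\phi\mapsto\int\phi\,u_\mp\cdot\xi$. By the same proposition and \eqref{eq:key}, the convolution of $\Phi_\pm(\xi)$ and $\Phi_\pm(\eta)$ sends $\phi$ to
\[
\Tr_Z\big(\pi_c^*\phi\cdot\pi_a^*(u_\pm^{-1}\xi)\,\pi_b^*(u_\pm^{-1}\eta)\big)=\int_Z\pi_c^*(\phi u_\mp)\cdot(\pi_a^*\xi\ \pi_b^*\eta)=\int\phi\,u_\mp\cdot(\xi\star\eta).
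\]
So both $\Phi_+$ and $\Phi_-$ take $\star$ to the cup product. Hence multiplication by $(u_+/u_-)^m$ preserves $\star$ for all integers $m$. This operator is polynomial in $m$, so it also preserves $\star$ for $m=\frac12$. Since $\Phi(\xi)=\Phi_+((u_+/u_-)^{1/2}\xi)$, the first claim follows.

Finally $\Phi(\xi)=\Psi(\hat A^{-1/2}\xi)$, and multiplication by the closed class $\hat A^{-1/2}$ commutes with $\Delta$. The second claim now follows from Lemma \ref{lem:BV}.
\end{proof}

\section{Brackets}\label{sec:brackets}

We no longer assume that $\X$ has a volume form.

\subsection{Preliminaries on the canonical torsor}
Let $\tilde\X\to\X$ be the $\mathbb G_m$-torsor of nonzero $n$-forms, and let $\epsilon$ be its Euler field. The differential of the tautological $n$-form is a volume form on $\tilde\X$. From now on $\Delta$ is its divergence. A subscript $0$ denotes $\mathbb G_m$-invariants.

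The stack $I\tilde\X$ is a $\mathbb G_m$-torsor over the part of $I\X$ where $\det g=1$. The other components of $I\X$ contribute nothing to $\HT^\bu(\X)$, because there the central automorphism $g$ acts on $\cH$ by the scalar $\det g\ne1$. We discard them. Writing $\tilde\cH$ for the sheaf $\cH$ of $\tilde\X$, we have an exact sequence
\[
0\longrightarrow\cH\xrightarrow{\ \epsilon\wedge\ }\tilde\cH_0\xrightarrow{\ \pr\ }\cH\longrightarrow0 .
\]

\begin{lemma}\label{lem:lift}
The $k$-linear map of sheaves $\xi\mapsto\tilde\xi=\Delta(\epsilon\wedge\xi)$ satisfies $\pr\tilde\xi=\xi$ and $\Delta\tilde\xi=0$.
\end{lemma}

\begin{proof}
Locally in a chart choose a $g$-invariant volume form $\mathrm{vol}_0$, with divergence $\Delta_0$. It identifies $\tilde X$ with $X\times\mathbb G_m$, with volume form $t\,\frac{dt}t\wedge\mathrm{vol}_0$. On $\tilde\cH_0$ we then have
\begin{equation}\label{eq:local}
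\Delta=\Delta_0+\frac{dt}t\cdot(-),\qquad \tilde\xi=\xi-\epsilon\wedge\Delta_0\xi .
\end{equation}
This gives the first claim. The second holds because $\Delta^2=0$.
\end{proof}

\begin{lemma}\label{lem:res}
There is a homomorphism of Gerstenhaber algebras $\res:\HH^\bu(\tilde\X)_0\to\HH^\bu(\X)$ such that $\res\circ\,\Phi=\Phi\circ\pr$.
\end{lemma}

\begin{proof}
The map $\tilde\X\to\X$ is affine, so pullbacks of perfect complexes generate the derived category of $\tilde\X$. They form a dg category whose morphisms are graded by $\mathbb G_m$-weight. Its part of weight $0$ is the dg category of perfect complexes on $\X$. A Hochschild cochain of weight $0$ restricts to a cochain on this part, and restriction commutes with the differential, the cup product and the circle product. This defines $\res$.

On graded bimodules, taking the part of weight $0$ is the direct image along $(\tilde\X\times\tilde\X)/\mathbb G_m\to\X\times\X$. By adjunction, $\res$ precomposes an invariant distribution with the pullback of functions from the loop space of $\X$ to that of $\tilde\X$. By (L2), this is the pullback of forms. Now $\pr$ commutes with contraction by forms from $I\X$, and it is compatible with $\int$ by flat base change. Also $\hat A$ pulls back to $\hat A$, since the relative tangent bundle is trivial with trivial action of $g$. So \eqref{eq:Phi} gives $\res\circ\,\Phi=\Phi\circ\pr$.
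\end{proof}

\subsection{Gerstenhaber brackets as twisted Schouten brackets}
Let $Y$ be a component of $I^2\X$ on which $\det g=\det h=1$. Its preimage $\tilde Y$ in $I^2\tilde\X$ is a $\mathbb G_m$-torsor over $Y$, and every component of $I^2\tilde\X$ arises in this way. The bundles $K$, $M$ and $E$ of $\tilde Y$ are pulled back from $Y$. Define the \emph{twisted Schouten bracket}
\[
\{\xi,\eta\}_Y=(-1)^{|\xi|+1}\pr\Delta(\tilde\xi\star_{\tilde Y}\tilde\eta)=(-1)^{|\xi|+1}\pr\Delta\gys\big(\Pf\cdot(\tilde\xi\barwedge\tilde\eta)\big).
\]

\begin{definition}\label{def:adapted}
In a chart, an \emph{adapted extension} of a section $\xi$ of $\cH$ on $X^g$ is a polyvector field $\hat\xi$ on $X$ that restricts to $\xi$ and is a sum of terms $df_1\cdots df_i\cdot s$. Here the functions $f_1,\dots,f_i$ and the section $s$ of $\det T$ must be $g$-invariant.
\end{definition}

On an affine $X$ every $g$-invariant section has an adapted extension: write it in this form on $X^g$, then lift and average each factor.

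\begin{theorem}\label{thm:main}
Let $\X$ be a smooth separated Deligne--Mumford stack of finite type over a field of characteristic $0$. Identify $\HH^\bu(\X)$ with $\HT^\bu(\X)$ by $\Phi$. Then
\[
[\xi,\eta]=\sum_Y\{\xi,\eta\}_Y ,
\]
where $Y$ runs over the components of $I^2\X$ on which $\det g=\det h=1$. Moreover:
\begin{enumerate}
\item If $E=0$ on $Y$, then $\star_Y$ is induced by a pairing of sheaves with values in the local cohomology of $\cH$ along $Y$. The bracket $\{\ ,\ \}_Y$ is induced by $\partial_{\Delta_0}(\star_Y)$, where $\Delta_0$ is the divergence of any local volume form invariant under $g$ and $h$.
\item If the fixed loci of $g$ and $h$ are transverse along $Y$, then $\{\ ,\ \}_Y$ is induced by the pairing of sheaves $(\xi,\eta)\mapsto p_{gh}\{\hat\xi,\hat\eta\}|_Y$, for any adapted extensions $\hat\xi$, $\hat\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:lift} and \ref{lem:res}, $[\xi,\eta]=\pr[\tilde\xi,\tilde\eta]$. Proposition \ref{prop:CY} applies to $\tilde\X$. Since $\Delta\tilde\xi=\Delta\tilde\eta=0$, it gives $[\tilde\xi,\tilde\eta]=(-1)^{|\xi|+1}\Delta(\tilde\xi\star\tilde\eta)$. This is the stated formula.

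Suppose that $E=0$, so $\Pf=1$. The Gysin map factors through cohomology with supports in $Y$, which is a single sheaf in degree $\rk M$. The differential operator $\Delta$ acts on the corresponding sheaf for $\tilde Y$. So $\{\ ,\ \}_Y$ comes from a pairing of sheaves and may be computed locally. The product is linear over $\epsilon$, and by \eqref{eq:local}
\[
\tilde\xi\star_{\tilde Y}\tilde\eta=\xi\star_Y\eta-\epsilon\wedge\big(\Delta_0\xi\star_Y\eta+(-1)^{|\xi|}\xi\star_Y\Delta_0\eta\big).
\]
Applying $(-1)^{|\xi|+1}\pr\Delta$ gives (1).

Suppose that $K=0$. Then $M=E=0$, so in a chart $Y$ is a union of components of $X^{gh}$, and $\xi\star_Y\eta=p_{gh}(\hat\xi\wedge\hat\eta)$ on $Y$. Let $s_0$ be dual to the local volume form. Each term of $\hat\xi$ is $f_0\,df_1\cdots df_i\cdot s_0$ with all the functions $g$-invariant. Its divergence is $df_0\,df_1\cdots df_i\cdot s_0$. Hence $\Delta_0\hat\xi$ is an adapted extension of $\Delta_0\xi$, and likewise for $\eta$. The map $p_{gh}$ commutes with $\Delta_0$, because pullback of forms commutes with $d$. By Koszul's formula,
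\[
\partial_{\Delta_0}(\star_Y)(\xi,\eta)=p_{gh}\,\partial_{\Delta_0}(\wedge)(\hat\xi,\hat\eta)=p_{gh}\{\hat\xi,\hat\eta\}.\qedhere
\]
\end{proof}

\subsection{Corollaries: The codimension grading and affine quotients}
Write $c_g=\rk N_g$. We have $\rk K=c_g+c_h-\rk N_Y$ and $\rk N_Y=c_{gh}+\rk M$. So $\star_Y$ and $\{\ ,\ \}_Y$ raise the degree in sheaf cohomology by
\begin{equation}\label{eq:degree}
\rk M+\tfrac12\rk E=\tfrac12(c_g+c_h-c_{gh}).
\end{equation}

\begin{corollary}\label{cor:grading}
Give the $i$th sheaf cohomology of $\cH$ on a component of $I\X$ the grade $c_g+2i$. Then $\HH^\bu(\X)$ is a graded Gerstenhaber algebra for this grading.
\end{corollary}

\begin{proof}
The bracket is given by Theorem \ref{thm:main}. The cup product is $\pr(\tilde\xi\star\tilde\eta)$, by Lemma \ref{lem:res} and Proposition \ref{prop:CY}. Both are additive in the grade by \eqref{eq:degree}.
\end{proof}

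\begin{corollary}\label{cor:affine}
Let a finite group $G$ act on a smooth affine variety $X$. Let $\xi=\sum_g\xi_g$ and $\eta=\sum_h\eta_h$ be classes in
\[
\HH^\bu(\cO(X)\#G)=\Big(\bigoplus_{g\in G}H^0(X^g,\Wedge T^g\wedge\det N_g)\Big)^G .
\]
Then, for any adapted extensions,
\[
[\xi,\eta]=\sum_{g,h\in G}p_{g,h}\{\hat\xi_g,\hat\eta_h\}.
\]
Here $p_{g,h}$ is $p_{gh}$ on the transverse components of $X^g\cap X^h$ with $\det g=\det h=1$, and is zero on the other components of $X^{gh}$.
\end{corollary}

\begin{proof}
If $K\neq0$, then \eqref{eq:degree} is positive, so $\{\xi,\eta\}_Y$ lies in a higher cohomology group of a coherent sheaf on an affine variety. It therefore vanishes. The remaining terms are given by Theorem \ref{thm:main}(2).
\end{proof}

For a linear action, the extension of $\xi_g$ that is constant along $N_g$ is adapted, and it is zero if $\det g\ne1$. Suppose that $N_g\cap N_h$ contains a nonzero vector. This vector divides $\hat\xi_g$, $\hat\eta_h$ and their divergences, so $\{\hat\xi_g,\hat\eta_h\}=0$ by Koszul's formula. Thus $p_{g,h}$ may be replaced by $p_{gh}$, and we get the formula of \cite{NW}.

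\section{Nonvanishing of brackets in the case $N_g\cap N_h\neq0$}\label{sec:examples}

For a linear action, the bracket of two classes of degree $2$ supported off the kernel of the action is zero, and the codimension $c_g$ is a grading \cite{SW,NW}. In each example below both statements fail. The first bracket comes from a Gysin map and the second from a Pfaffian.

\begin{example}
Let $g$ be an involution of a smooth projective surface $X$ with an isolated fixed point $P$. Choose local coordinates $x,y$ at $P$ on which $g$ acts by $-1$. Let $\omega=\partial_x\wedge\partial_y\in\det N_g$, viewed as a class in $\HH^2([X/\langle g\rangle])$ supported at $P$. For $Y=P$ and $h=g$ we have $K=M=T_PX$, $E=0$ and $1-h=2$. Also $\Delta_0\omega=0$. By Theorem \ref{thm:main}(1), $[\omega,\omega]$ is the image in $H^2(X,T)$ of the local cohomology class
\[
\pm\frac14\,\Delta_0\Big[\frac{\partial_x\wedge\partial_y}{xy}\Big]=\pm\frac14\Big[\frac{\partial_x}{xy^2}-\frac{\partial_y}{x^2y}\Big].
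\]
Under Serre duality this is the functional
\[
H^0(X,\Omega^1_X\ot\Omega^2_X)\to k,\qquad (f_1dx+f_2dy)\ot dx\wedge dy\longmapsto\pm\tfrac14(\partial_yf_1-\partial_xf_2)(P).
\]
The same functional appears in Kas's obstruction to smoothing the node of $X/\langle g\rangle$ \cite{Ka}.

Take $X=C\times C$, where $C$ is the genus $2$ curve $w^2=x^6+1$, and let $g$ act by $x\mapsto-x$ on both factors. Write $(y,w')$ for the coordinates on the second factor, and let $P=((0,1),(0,1))$. The global section $(dx/w)^2\boxtimes(y\,dy/w')$ has $f_1=y/(w^2w')$ and $f_2=0$. Hence $[\omega,\omega]\ne0$.
\end{example}

\begin{example}
Let $C$ be an elliptic curve and $0\neq\lambda\in H^1(C,\cO_C)$. Let $X\to C\times\mathbb A^2$ be the $\mathbb G_a$-torsor with class $\lambda xy$, so that its local fiber coordinates satisfy $t_i-t_j=\lambda_{ij}xy$. Let $g$ act by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, where $\zeta\in k$ is a primitive cube root of $1$. Then $X$ has an invariant volume form, and $X^g=C\times\mathbb A^1$ has a global coordinate $t$ on the second factor.

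For $h=g$ we have $M=0$ and $E=N_g$, and $S$ has eigenvalues $\pm\frac{\zeta+1}{\zeta-1}$. The extension $\mathcal P$ has class $\pm\lambda\,\partial_t\ot xy$. Write $\omega_g$ and $\omega_{g^2}$ for $\partial_x\wedge\partial_y$ on the two twisted components. Then
\[
(t\omega_g)\star\omega_g=\pm\frac{\zeta+1}{\zeta-1}\,\lambda\,t\partial_t\wedge\omega_{g^2}.
\]
Both factors are divergence free, so Proposition \ref{prop:CY} gives
\[
[t\omega_g,\omega_g]=\pm\frac{\zeta+1}{\zeta-1}\,\lambda\,\omega_{g^2}\ne0 .
\]
\end{example}

\appendix
\section{}

We prove Lemma \ref{lem:galois}, with $k=\overline{\mathbb Q}_\ell$. We use the theorem of Drinfeld and Ihara \cite{Dr,Ih} in the following operadic form; see \cite{Ho}. The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts continuously on the profinite groupoids of parenthesized braids. The action fixes objects and commutes with operadic composition and with deleting and relabeling strands. On pure braids with two strands it is the cyclotomic character $\lambda$. On pure braids with three strands, modulo the center, it is the action on $\pi_1(\mathbb P^1\setminus\{0,1,\infty\})$ at a tangential base point.

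\subsection{The automorphism}
Let $P$ be a parenthesization of $1\,2\cdots m$, and add a last strand $*$. The automorphisms of the object $P*$ that become trivial when $*$ is deleted form a free profinite group $\hat F_m$. We use Artin's generators $x_1,\dots,x_m$, whose product is the loop around all $m$ strands. A Galois element $\sigma$ acts on $\hat F_m$ by an automorphism $\sigma_P$.

For $m=2$ write $a=x_1$, $b=x_2$ and $\sigma=\sigma_{12}$. The loop $c$ is a cabled full twist. The loops $a$ and $b$ are full twists of two strands, transported from the objects $(1*)2$ and $1(2*)$ along paths that become trivial when $*$ is deleted. The element $\sigma$ multiplies these paths by some $f_1,f_2\in\hat F$. Thus
\[
\sigma(c)=c^\lambda,\qquad\sigma(a)=f_1a^\lambda f_1^{-1},\qquad\sigma(b)=f_2b^\lambda f_2^{-1}.
\]
The group $\hat F$ maps isomorphically onto the pure braid group on three strands modulo its center.

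Choose a number field over which the pointed cover $\Sigma$ is defined, and a prime of good reduction that does not divide $e\ell$. Let $\sigma$ be a power of a Frobenius element there, and let $q$ be the same power of the size of the residue field. Then $q$ is the $\ell$-adic component of $\lambda$. For a suitable power, $\sigma$ is trivial on $\Gamma$, both $f_i$ lie in $\hat\Pi$, and $\lambda\equiv q\equiv1\pmod e$. The map $F\to\cG(k)$ extends continuously to $\hat F$, so $\sigma$ induces an automorphism $\sigma_+$ of $\cG$ that satisfies (a). It satisfies (b) by Weil's theorem on the Frobenius eigenvalues of a curve.

\subsection{A cocycle identity}
Consider representations $\rho$ of $F_m$ by matrices over finite dimensional local $k$-algebras $R$, such that the reduction of $\rho$ has finite image. These representations and their $1$-cocycles extend continuously to $\hat F_m$. For $r\in R^\times$ let $\lg r$ be the logarithm of the unipotent part of $r$.

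An automorphism $\alpha$ of $\hat F_m$ maps $\rho$-cocycles to $\rho\alpha$-cocycles by precomposition. Let $J_\alpha(\rho)$ be $\lg\det$ of this map, computed from values on the $x_i$. Then
\[
J_{\alpha\alpha'}(\rho)=J_\alpha(\rho)+J_{\alpha'}(\rho\alpha).
\]
Write $\doteq$ for equality up to a linear combination of the $\lg\det\rho(x_i)$, with coefficients independent of $\rho$. For $\alpha\in\mathrm{Aut}(F_m)$ we have $J_\alpha\doteq0$ with integer coefficients, as one checks on Nielsen's generators. By continuity and compactness of $\ZZ_\ell$, we also have $J_\beta\doteq0$ when $\beta$ is a profinite pure braid acting on $\hat F_m$.

The inverse of $\sigma$ multiplies the associator $(12)3\to1(23)$ by a profinite pure braid $\beta$. Therefore $\sigma_{(12)3}=\sigma_{1(23)}\circ\beta$. In the same way, the half twist $\alpha$ of two strands satisfies $\alpha\circ\sigma=\sigma\circ\alpha\beta'$ for a profinite pure braid $\beta'$. It follows that
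\begin{equation}\label{eq:braid}
J_{\sigma_{(12)3}}\doteq J_{\sigma_{1(23)}},\qquad J_\sigma(\rho\alpha)\doteq J_\sigma(\rho).
\end{equation}

Write $A,B,C$ for the matrices $\rho(x_i)$. Let $\cD(A,B)$ be $\lg\det$ of the map that $\sigma$ induces on cocycles vanishing at $c$, computed from values at $a$. Let $J_1$ be the function $J$ of the automorphism $x\mapsto x^\lambda$ of $\hat\ZZ$. Using the basis $a,c$, we get
\[
J_\sigma(A,B)\doteq\cD(A,B)+J_1(AB).
\]

Now use compatibility with operadic composition. On the subgroup generated by $x_1x_2$ and $x_3$, the automorphism $\sigma_{(12)3}$ acts as $\sigma$. On the subgroup generated by $x_1$ and $x_2$ it acts as $\sigma$ followed by conjugation by $f_1(x_1x_2,x_3)$. Filtering by the cocycles that vanish on the first subgroup gives
\[
J_{\sigma_{(12)3}}\doteq J_\sigma(AB,C)+\cD(A,B).
\]
Likewise $J_{\sigma_{1(23)}}\doteq J_\sigma(A,BC)+\cD(B,C)$. The half twist takes $(A,B)$ to a conjugate of $(B,A)$. So \eqref{eq:braid} becomes
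\begin{equation}\label{eq:cocycle}
\cD(A,B)+\cD(AB,C)\doteq\cD(B,C)+\cD(A,BC),\qquad\cD(A,B)\doteq\cD(B,A).
\end{equation}

\subsection{Solving the identity}
From now on the reduction of $(A,B)$ factors through $\Gamma$. Then $\cD(A,B)=\tr\rho(\vartheta)$. Let $\varepsilon^2=0$. Expanding words in $a$ and $b$ shows that there is a $\varphi\in\Lambda_1$ with
\[
\cD(A,1+\varepsilon C)=\cD(A,1)+\varepsilon\tr(\varphi(A)C)
\]
for all matrices $C$. Substitute $1+\varepsilon C$ for the third matrix in \eqref{eq:cocycle}. For some constant $m$ we get
\[
\cD(A,B(1+\varepsilon C))-\cD(A,B)=\varepsilon\tr\big((\varphi(AB)-\varphi(B)+m)C\big).
\]
Let $\gamma\in\Lambda_1$ vanish at the roots of unity and satisfy $t\gamma'(t)=-\varphi(t)$. Then
\[
\cD(A,B)-\tr\big(\gamma(A)+\gamma(B)-\gamma(AB)\big)
\]
has the same derivative in $B$ as $m\lg\det B$. By the symmetry in \eqref{eq:cocycle}, it has the same derivative in $A$ as $m'\lg\det A$ for some constant $m'$. At each reduced pair it is a power series in the matrix entries without constant term. So it equals $m'\lg\det A+m\lg\det B$.

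The algebra $\Lambda$ is the skew group algebra of $\Gamma$ over the completed tensor algebra of $\fu^{ab}$. It is therefore Morita equivalent to a completed path algebra. Traces along distinct cyclic paths are linearly independent when the dimension is allowed to grow. Hence an element of $\mathfrak J$ with trace zero in all our representations lies in $\overline{[\Lambda,\Lambda]}$. This proves the congruence in (c).

The map $\chi\mapsto\chi(t)-\chi(t^q)$ multiplies the coefficient of $(\log t)^i$ by $1-q^i$. So it is bijective on elements vanishing at the roots of unity. Let $\chi_+$ be the preimage of $\gamma$.

Let $\iota$ be the involution $a\mapsto b^{-1}$, $b\mapsto a^{-1}$ of $F$. It preserves $\Pi$ and inverts $c$. Then $\sigma_-=\iota\sigma_+\iota$ satisfies (a) and (b). Since $J_{\iota\sigma\iota}(A,B)\doteq J_\sigma(B^{-1},A^{-1})$ and $J_1(A^{-1})\doteq J_1(A)$, it satisfies (c) with $\chi_-(t)=\chi_+(t^{-1})$.

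Finally apply the homomorphism $\rho:\Lambda\to\Lambda_1$ with $a\mapsto t$ and $b\mapsto t^{-1}$. The cocycle $w\mapsto\rho(w)-1$ vanishes at $c$ and takes the values $t-1$ at $a$ and $t^q-1$ at $\sigma(a)$. So $\rho(D)=(t^q-1)/(t-1)$. By (c),
\[
\gamma(t)+\gamma(t^{-1})=\log\tau(t)-\log\tau(t^q)
\]
up to a multiple of $\log t$. This multiple is zero because both sides are invariant under $t\mapsto t^{-1}$. Hence $\chi_++\chi_-=\log\tau$, and Lemma \ref{lem:galois} is proved.\qed

\begin{thebibliography}{99}
\bibitem{AET} A. Alekseev, B. Enriquez and C. Torossian, Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations, Publ. Math. IH\'ES 112 (2010).
\bibitem{ACH} D. Arinkin, A. C\u ald\u araru and M. Hablicsek, Formality of derived intersections and the orbifold HKR isomorphism, J. Algebra 540 (2019).
\bibitem{BFN} D. Ben-Zvi, J. Francis and D. Nadler, Integral transforms and Drinfeld centers in derived algebraic geometry, J. Amer. Math. Soc. 23 (2010).
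\bibitem{BN} D. Ben-Zvi and D. Nadler, Loop spaces and connections, J. Topol. 5 (2012).
\bibitem{Bi} A. Biggs, The existence of a canonical lifting of even Poisson structures to the algebra of densities, arXiv:1306.1696.
\bibitem{CV} D. Calaque and M. Van den Bergh, Hochschild cohomology and Atiyah classes, Adv. Math. 224 (2010).
\bibitem{CH} A. C\u ald\u araru and S. Huang, The cup product in orbifold Hochschild cohomology, arXiv:2101.06276.
\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{Dr} V. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991).
\bibitem{FPSS} L. Fu, M. Porta, S. Scherotzke and N. Sibilla, Hochschild--Kostant--Rosenberg isomorphism for derived Deligne--Mumford stacks, arXiv:2509.00501.
\bibitem{Gi} V. Ginzburg, Calabi--Yau algebras, arXiv:math/0612139.
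\bibitem{Go} W. Goldman, The symplectic nature of fundamental groups of surfaces, Adv. Math. 54 (1984).
\bibitem{Ha} R. Hain, Hodge theory of the Turaev cobracket and the Kashiwara--Vergne problem, J. Eur. Math. Soc. 23 (2021).
\bibitem{HT} G. Halbout and X. Tang, Noncommutative Poisson structures on orbifolds, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Ho} G. Horel, Profinite completion of operads and the Grothendieck--Teichm\"uller group, Adv. Math. 321 (2017).
\bibitem{Ih} Y. Ihara, On the embedding of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ into $\widehat{GT}$, in: The Grothendieck theory of dessins d'enfants, Cambridge Univ. Press, 1994.
\bibitem{Ka} A. Kas, Ordinary double points and obstructed surfaces, Topology 16 (1977).
\bibitem{KV} H. Khudaverdian and Th. Voronov, Geometric constructions on the algebra of densities, arXiv:1310.0784.
\bibitem{KP} G. Kondyrev and A. Prikhodko, Equivariant Grothendieck--Riemann--Roch theorem via formal deformation theory, Camb. J. Math. 9 (2021).
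\bibitem{Ko} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).
\bibitem{Kos} J.-L. Koszul, Crochet de Schouten--Nijenhuis et cohomologie, Ast\'erisque, hors s\'erie (1985).
\bibitem{La} T. Lambre, Dualit\'e de Van den Bergh et structure de Batalin--Vilkovisky sur les alg\`ebres de Calabi--Yau, J. Noncommut. Geom. 4 (2010).
\bibitem{Ma} N. Markarian, The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem, J. Lond. Math. Soc. 79 (2009).
\bibitem{NS} C. Negron and T. Schedler, The Hochschild cohomology ring of a global quotient orbifold, Adv. Math. 364 (2020).
\bibitem{NW} C. Negron and S. Witherspoon, The Gerstenhaber bracket as a Schouten bracket for polynomial rings extended by finite groups, Proc. Lond. Math. Soc. 115 (2017).
\bibitem{SW} A. Shepler and S. Witherspoon, Group actions on algebras and the graded Lie structure of Hochschild cohomology, J. Algebra 351 (2012).
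\bibitem{TT} D. Tamarkin and B. Tsygan, Noncommutative differential calculus, homotopy BV algebras and formality conjectures, Methods Funct. Anal. Topology 6 (2000).
\end{thebibliography}

\end{document}
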